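\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\RO}{{\rm RO}}
\nc{\Col}{{\rm Col}}
\nc{\cf}{{\rm cf}}
\nc{\pfin}{\mathcal P(\omega)/{\rm fin}}
\nc{\divs}{c_0\setminus\ell^1}
\nc{\D}{\mathbb D}
\nc{\Q}{\mathbb Q}
\nc{\LL}{\mathbb L}
\nc{\bB}{\mathbf B}
\nc{\gh}{\mathfrak h}
\nc{\hd}{\mathfrak h_{\rm div}}
\nc{\gp}{\mathfrak p}
\nc{\gb}{\mathfrak b}
\nc{\gs}{\mathfrak s}
\nc{\gc}{\mathfrak c}
\nc{\addM}{{\rm add}(\mathcal M)}
\nc{\covM}{{\rm cov}(\mathcal M)}
\nc{\eps}{\varepsilon}
\nc{\conc}{{}^\frown}
\nc{\rest}{\!\restriction\!}
\nc{\bv}[1]{[\![#1]\!]}
\renewcommand{\le}{\leqslant}
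\renewcommand{\ge}{\geqslant}
\nc{\pf}{\noindent{\em Proof. }}
\nc{\proofendof}[1]{\hspace*{\fill}$\square_{\text{#1}}$\par\medskip}

\begin{document}

\title[Distributivity of divergent series]
{On the distributivity of absolutely divergent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the distributivity numbers of $\pfin$ and of the absolutely
divergent series under eventual dominance can be any two uncountable regular
cardinals, in either order. For every pair other than $(\aleph_1,\aleph_1)$,
including pairs of equal cardinals, the two Boolean completions can be
non-isomorphic. For $(\aleph_1,\aleph_1)$ they are always isomorphic.

This extends a theorem of Fuchino, Mildenberger, Shelah and Vojt\'a\v s, who
obtained the pair $(\aleph_2,\aleph_1)$.
\end{abstract}

\maketitle

\section{Introduction}

The comparison test proves that a series with nonnegative terms diverges by
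exhibiting a divergent series eventually below it. A smaller divergent series
settles more cases, so the divergent series form a notion of forcing in a
natural way. Like the infinite sets of integers under almost inclusion, this
forcing is $\sigma$-closed, atomless and of size continuum. One may ask how far
the resemblance goes.

\smallskip

P.~Vojt\'a\v s \cite{Vo93} proved that the two orders have isomorphic Boolean
completions if $\gp=\cf(\gc)$. S.~Fuchino, H.~Mildenberger, S.~Shelah and
P.~Vojt\'a\v s \cite{FMSV} showed that some hypothesis is needed: in the Mathias
model the distributivity number of $\pfin$ is $\aleph_2$, and that of the
divergent series is $\aleph_1$. Their argument rests on the Laver property of a
countable support iteration, and it yields just this pair of values.

\smallskip

Later, H.~Mildenberger \cite{Mi} compared the divergent series with the forcing
of $F_\sigma$ filters, and B.~Balcar, M.~Doucha and M.~Hru\v s\'ak \cite{BDH}
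developed the general theory of $\sigma$-closed orders of size continuum.
Separations of related distributivity numbers are surveyed by J.~Brendle in
\cite{Br05}. Brendle \cite{Br09} has also announced results on quotients by
$F_\sigma$ ideals, among which the quotient by the summable ideal is a close
relative of our order.

\smallskip

The two algebras to be compared are these.

\smallskip

{\bf 1. The completion $\RO(\pfin)$} of the infinite subsets of $\omega$ ordered
by $\subseteq^*$. Its distributivity number is the cardinal $\gh$ of \cite{BPS}.

\smallskip

{\bf 2. The completion $\RO(\D)$} of the separative quotient of
$\D=(\divs,\le^*)$. The elements of $\D$ are the sequences
$\bar a=\langle a_n\mid n\in\omega\rangle$ of nonnegative reals with $a_n\to0$ and
$\sum a_n=\infty$, and $\bar a\le^*\bar b$ means that $a_n\le b_n$ for almost all
$n$. We denote its distributivity number by $\hd$.

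\smallskip

Both numbers are regular and uncountable. We show that there is no other
restriction on the pair $(\gh,\hd)$, and we determine the pairs for which the
algebras must be isomorphic.

\begin{maintheorem}
\begin{enumerate}
\item[(a)] Assume {\rm GCH}, and let $\kappa$ and $\lambda$ be uncountable regular
cardinals, not both $\aleph_1$. There is a forcing extension, preserving all
regular cardinals $\le\max(\kappa,\lambda)$, in which
$$\gh=\kappa,\qquad \hd=\lambda,\qquad \gc=\max(\kappa,\lambda),$$
and $\RO(\D)$ is not isomorphic to $\RO(\pfin)$.
\item[(b)] {\rm ZFC} proves that $\gp\le\hd\le\addM$, and that the two algebras are
isomorphic if $\gh=\hd=\aleph_1$.
\end{enumerate}
\end{maintheorem}

By (b) the algebras differ in every model of $\covM<\gh$, and the Mathias model
is one of these. The main work lies in (a). We know of no earlier model of
$\gh<\hd$, of $\hd<\gh$ with $\gh>\aleph_2$, or of non-isomorphic algebras with
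$\gh=\hd$. For $\kappa=\lambda>\aleph_1$ the algebras can also be isomorphic, by
Vojt\'a\v s' theorem and Martin's Axiom. We do not treat values of $\gc$ above
$\max(\kappa,\lambda)$.

\smallskip

Part (b) is proved in Section~\ref{S2} by familiar methods. Its upper bound
parallels the bound of Balcar and Hru\v s\'ak \cite{BH} for
$\beta\mathbb R\setminus\mathbb R$. We have not been able to compare our results
in detail with the unpublished ones of \cite{Br09}, and we claim no priority for
the bounds in (b) or for Remark~\ref{summable}. Sections~\ref{S3}, \ref{S4} and
\ref{S5} prove (a) for $\kappa<\lambda$, for $\kappa>\lambda$ and for
$\kappa=\lambda$, respectively.

\smallskip

{\bf Notation:} Stronger conditions are smaller, and names carry dots. Filters
on $\omega$ are proper and contain the cofinite sets. For $I\subseteq\omega$ we
put $\bar a(I)=\sum_{n\in I}a_n$, and we put $w_n=1/(n+1)$. Between sequences,
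$\le$ and $\min$ are meant pointwise. $\Col(\kappa,\theta)$ is the set of
functions from ordinals below $\kappa$ into $\theta$, ordered by extension. For
cardinal characteristics see \cite{Blass}. We use freely that
$\gp\le\gh\le\min(\gb,\gs)$ and $\addM=\min(\gb,\covM)$.

\section{$\gh$-numbers}\label{S2}

In a partial order $P$, write $p\le_s q$ if every extension of $p$ is compatible
with $q$. This is the order of the separative quotient. For atomless $P$, let
$\gh(P)$ be the least $\mu$ such that $\RO(P)$ is not $\mu$-distributive. The
following is standard; see \cite[Section~2]{FMSV}.

\begin{fact}\label{hfact}
For a cardinal $\mu$ the following are equivalent:
\begin{enumerate}
\item $\mu<\gh(P)$.
\item Any $\mu$ dense sets that are downward closed under $\le_s$ have dense
intersection.
\item $P$ adds no new $\mu$-sequence of ordinals.
\end{enumerate}
In particular $\gh(P)$ is regular.
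\end{fact}

For subsets of $\D$, ``open'' will mean downward closed under $\le_s$. We write
$\bar a\preceq\bar b$ if $\sum_n\max(a_n-b_n,0)<\infty$.

\begin{lemma}\label{sep}
In $\D$ we have $\bar a\le_s\bar b$ iff $\bar a\preceq C\bar b$ for some constant
$C\ge1$.
\end{lemma}

\pf Two conditions are compatible iff their minimum is divergent. If
$\bar a\preceq C\bar b$ and $\bar e\le^*\bar a$ is divergent, then
$\min(\bar e,C\bar b)$ is divergent, and hence so is $\min(\bar e,\bar b)$.

If there is no such $C$, we can choose pairwise disjoint finite sets
$A_k\subseteq\{n\mid a_n>2^kb_n\}$ with $1\le\bar a(A_k)\le2$. The sequence that
equals $\bar a$ on $\bigcup A_k$ and vanishes elsewhere is an extension of $\bar a$
incompatible with $\bar b$.
\proofendof{\ref{sep}}

As in \cite{FMSV}, we shall use the sets
\begin{equation}\label{Dchi}
D_\chi=\bigl\{\bar a\in\D\bigm|
\bar a(\chi^{-1}\{1\})<\infty\mbox{ or }\bar a(\chi^{-1}\{-1\})<\infty\bigr\}
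\end{equation}
for $\chi\in\{-1,1\}^\omega$. They are dense, and they are open by
Lemma~\ref{sep}.

A subset of $\D$ is {\em centred} if the minimum of any finitely many of its
members is divergent. Every $\le_s$-chain is centred. Hence
\begin{equation}\label{closed}
\begin{array}{c}
\mbox{if every centred family of size $<\mu$ has a $\preceq$-lower bound in $\D$,}\\
\mbox{then $(\D,\le_s)$ is ${<}\mu$-closed and $\mu\le\hd$.}
\end{array}
\end{equation}

\begin{theorem}\label{bounds}
$(\D,\le_s)$ is ${<}\gp$-closed, and $\gp\le\hd\le\addM$.
\end{theorem}

\pf Let $\mathcal G$ be centred and of size $<\gp$. For $\bar a\in\mathcal G$ and
$m\in\omega$ consider the set of finitely supported nonnegative rational
sequences that have sum $1$, are $\le\bar a$, and vanish below $m$. Finite
intersections of these sets are infinite, so they have a pseudo-intersection.
It contains infinitely many sequences with pairwise disjoint supports, and
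their sum is a $\le^*$-lower bound of $\mathcal G$. Now apply \eqref{closed}.

\smallskip

Next let $\mu<\hd$. We show that $\mu<\gb$. For a partition $\Pi$ of $\omega$ into
finite intervals, the set $\{\bar a\mid\sup_{I\in\Pi}\bar a(I)<\infty\}$ is open
by Lemma~\ref{sep}. It is dense, since we can scale $\bar a$ on each $I$ to have
sum $\min(1,\bar a(I))$. Given $\mu$ partitions, take $\bar a$ in all the
corresponding sets, and partition $\omega$ into intervals $I_k$ with
$\bar a(I_k)\ge k$. For each given $\Pi$, almost every $I_k$ meets at least three
intervals of $\Pi$ and so contains one. By the characterization of $\gb$ through
interval partitions \cite[Section~2]{Blass}, we get $\mu<\gb$.

\smallskip

To see that $\mu<\covM$, it suffices by \cite[Theorem~2.4.1]{BJ} to find, for
each $F\subseteq\omega^\omega$ of size $\mu$, a function that agrees infinitely
often with every $f\in F$. Partition $\omega$ into intervals $J_n$ of length
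$2^{n+2}$. As $\mu<\gb$, there are finite sets $W_n\subseteq\omega^{J_n}$ with
$|W_n|>n$ such that every $f\in F$ has $f\rest J_n\in W_n$ for almost all $n$.

Take another partition of $\omega$, into intervals $\Omega_n$ of length
$2^{|W_n|}$, and identify $\Omega_n$ with $\{-1,1\}^{W_n}$. Let $\bar b\in\D$ be
the uniform probability on each $\Omega_n$. For $f\in F$ and $z\in\Omega_n$ put
$\chi_f(z)=z(f\rest J_n)$ if this is defined, and $\chi_f(z)=1$ otherwise. Choose
$\bar a\le\bar b$ in $\bigcap_{f\in F}D_{\chi_f}$, and let $m_n=\bar a(\Omega_n)$.
The coordinate functions on $\Omega_n$ are orthonormal, so Bessel's inequality
for the function $z\mapsto a_z/b_z$ gives
$$\sum_{v\in W_n}\Bigl(\sum_{z\in\Omega_n}a_z\,z(v)\Bigr)^2
\le\sum_{z\in\Omega_n}\frac{a_z^2}{b_z}\le m_n.$$
Let $N=\{n\mid m_n\ge2^{-n}\}$, so that $\sum_{n\in N}m_n=\infty$. For $n\in N$ the
set
$$S_n=\Bigl\{v\in W_n\Bigm|\ \Bigl|\sum_{z\in\Omega_n}a_z\,z(v)\Bigr|\ge m_n/2\Bigr\}$$
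has at most $4/m_n\le|J_n|$ elements.

If $n\in N$ and $f\rest J_n\in W_n\setminus S_n$, then each sign of $\chi_f$ carries
$\bar a$-mass at least $m_n/4$ in $\Omega_n$. Since $\bar a\in D_{\chi_f}$, it follows
that $f\rest J_n\in S_n$ for infinitely many $n\in N$. As $|S_n|\le|J_n|$, there is
a function that agrees somewhere on $J_n$ with each member of $S_n$, for all
$n\in N$. It is as required.
\proofendof{\ref{bounds}}

For the rest of part (b) we use a well-known consequence of the base tree
theorem \cite{BPS,BDH}.

\begin{fact}\label{base}
If $P$ is separative, atomless, $\sigma$-closed and of size $\gc$, and its
$\gh$-number below every condition is $\aleph_1$, then
$\RO(P)\cong\RO(\Col(\omega_1,\gc))$.
\end{fact}

\begin{lemma}\label{homog}
The $\gh$-number of $\D$ below every condition is $\hd$. Hence, if
$\gh=\hd=\aleph_1$, then $\RO(\D)\cong\RO(\pfin)$.
\end{lemma}

\pf Fix $\bar b$ and open dense sets $D_\alpha$, $\alpha<\hd$, with no common
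element below $\bar b$. Given $\bar a$, choose a partition of $\omega$ into finite
intervals $J_n$ and $\bar a'\le\bar a$ with $\bar a'(J_n)=b_n$ for all $n$. For
$\bar c\le_s\bar a'$ let $\varphi(\bar c)=\langle\bar c(J_n)\mid n\in\omega\rangle$.
By Lemma~\ref{sep}, $\varphi$ maps into $\D$ below $\bar b$ and preserves $\le_s$.
Each $\bar d\le\varphi(\bar c)$ is $\varphi(\bar c')$ for some $\bar c'\le\bar c$,
obtained by scaling on the $J_n$. So the sets $\varphi^{-1}[D_\alpha]$ are open and
dense below $\bar a'$, and they have no common element.

Since $\pfin$ is homogeneous, the second assertion follows by applying
Fact~\ref{base} to both orders.
\proofendof{\ref{homog}}

\section{Distinguishing $\gh$-numbers; $\divs$ above $\pfin$}\label{S3}

\begin{theorem}\label{up}
Assume {\rm GCH} and let $\kappa<\lambda$ be uncountable regular cardinals. Some
finite support iteration of $\sigma$-centred forcings, beginning with a Cohen
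real, forces $\gp=\gh=\gs=\kappa$ and $\hd=\gc=\lambda$.
\end{theorem}

We have to add lower bounds to centred families in $\D$ while preserving a
splitting family. By \eqref{closed} a lower bound may have a summable error. We
build it from pieces of mass $w_n$, and we let each condition carry a budget
for erroneous pieces.

\begin{definition}
Let $\bar F=\langle F_n\mid n\in\omega\rangle$ be a sequence of filters on $\omega$.
A {\em tariff} is a function $H\colon\omega^{<\omega}\times\omega\to[0,\infty]$ such
that for each $t\in\omega^{<\omega}$,
$$\{k\mid H(t,k)=0\}\in F_{|t|}
\quad\mbox{and}\quad H(t,k)\le w_{|t|}\mbox{ for almost all }k.$$
For $t\subseteq u$ let $H[t,u]=\sum_{|t|\le i<|u|}H(u\rest i,u(i))$.

The conditions of $\Q(\bar F)$ are the triples $(t,H,\eps)$ consisting of a stem
$t\in\omega^{<\omega}$, a tariff $H$ and a real $\eps>0$. We let
$(u,H',\eps')\le(t,H,\eps)$ iff
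$$t\subseteq u,\qquad H'\ge H,\qquad H[t,u]+\eps'\le\eps.$$
\end{definition}

The requirements on a tariff concern each $t$ separately, and they are
preserved by finite maxima. So finitely many conditions with the same stem have
a common extension, and $\Q(\bar F)$ is $\sigma$-centred. Likewise,
\begin{equation}\label{compat}
\begin{array}{c}
\mbox{if $t\subseteq u$ and $H[t,u]<\eps$, then $(t,H,\eps)$ is}\\
\mbox{compatible with every condition with stem $u$.}
\end{array}
\end{equation}
Stems can be lengthened at no cost, so the union of the stems in the generic
filter is some $g\in\omega^\omega$. By density, for every tariff $H$ of the ground
model some tail of $\sum_nH(g\rest n,g(n))$ is finite.

\begin{lemma}\label{lower}
For every nonempty centred $\mathcal G\subseteq\D$ there is $\bar F$ such that
$\Q(\bar F)$ adds a $\preceq$-lower bound of $\mathcal G$ in $\D$.
\end{lemma}

\pf Close $\mathcal G$ under finite minima. Let
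$\langle s_{n,k}\mid k\in\omega\rangle$ list the finitely supported nonnegative
rational sequences with sum $w_n$. For $\bar a\in\mathcal G$ and $m\in\omega$ let
$$A_n(\bar a,m)=\{k\mid s_{n,k}\le\bar a\mbox{ and $s_{n,k}$ vanishes below }m\}.$$
For fixed $n$ these sets are nonempty and downward directed, and their
intersection is empty. So they generate a filter $F_n$.

Let $m(t)$ be the least integer above the supports of all $s_{i,t(i)}$, $i<|t|$.
For $\bar a\in\mathcal G$ consider the tariff whose value at $(t,k)$ is $0$ if
$k\in A_{|t|}(\bar a,m(t))$, and is $w_{|t|}$ otherwise. It shows that
$$N_{\bar a}=\{n\mid g(n)\notin A_n(\bar a,m(g\rest n))\}
\quad\mbox{satisfies}\quad\sum_{n\in N_{\bar a}}w_n<\infty.$$
Let $N$ be the set of those $n$ for which $s_{n,g(n)}$ vanishes below
$m(g\rest n)$, and put $\bar c=\sum_{n\in N}s_{n,g(n)}$. The summands have disjoint
supports and $w_n\to0$, so $\bar c\in c_0$. Since
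$N\supseteq\omega\setminus N_{\bar a}$, the sequence $\bar c$ is divergent. Finally,
$\sum_i\max(c_i-a_i,0)\le\sum_{n\in N_{\bar a}}w_n<\infty$.
\proofendof{\ref{lower}}

The next lemma is the heart of this section. The property it asserts goes back
to the analysis of Hechler forcing by Baumgartner and Dordal \cite{BD}, and it
was studied for Laver-type forcings by Brendle and Hru\v s\'ak \cite{BrH}. In
place of their ordinal ranks we use a real-valued distance.

\begin{lemma}\label{hit}
Let $\dot X$ be a $\Q(\bar F)$-name for an infinite subset of $\omega$. There is a
countable $\mathcal Y\subseteq[\omega]^\omega$ such that, whenever
$Z\subseteq\omega$ has infinite intersection with each member of $\mathcal Y$, it is
forced that $Z\cap\dot X$ is infinite.
\end{lemma}

\pf For $y\in\omega$ let $R_y$ be the set of stems of conditions forcing
$y\in\dot X$. With $H$ ranging over all tariffs and $\inf\emptyset=\infty$, put
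$$d(t,y)=\sup_H\ \inf\{H[t,u]\mid t\subseteq u\in R_y\}.$$
Thus $d(u,y)=0$ for $u\in R_y$.

For rational $\delta>0$, call $(t,\delta)$ {\em rich} if for every $n$ there are
$k,y\ge n$ with $d(t\conc k,y)<2\delta$. For each rich pair fix strictly
increasing sequences $\langle k_j\rangle$ and $\langle y_j\rangle$ with
$d(t\conc k_j,y_j)<2\delta$, and put the set $\{y_j\mid j\in\omega\}$ into
$\mathcal Y$.

\smallskip

Let $Z$ be as in the statement, and suppose that $p=(t_0,H,\eps)$ forces
$Z\cap\dot X\subseteq m$. Fix a rational $\delta$ with $0<4\delta\le\eps$. By
lengthening the stem at no cost we may assume that $w_{|t_0|}\le\delta$. Let
$$T=\{t\supseteq t_0\mid H[t_0,t]<\delta\}.$$

We claim that $(t,\delta)$ is not rich for any $t\in T$. Otherwise there is $j$
with $y_j\in Z\setminus m$ and $H(t,k_j)\le w_{|t|}\le\delta$. By the definition of
$d$, some $u\in R_{y_j}$ extends $t\conc k_j$ and satisfies
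$H[t\conc k_j,u]<2\delta$. Then $H[t_0,u]<4\delta$. By \eqref{compat}, $p$ is
compatible with a condition forcing $y_j\in\dot X$, which is impossible.

Write $e(t,y)=\min(d(t,y),2\delta)$. By the claim, for each $t\in T$ there is $n_t$
such that
\begin{equation}\label{far}
e(t\conc k,y)=2\delta\quad\mbox{for all }k,y\ge n_t.
\end{equation}

Let $\eta_i=2^{-i-1}\delta$. For any $t$ and $y$, choose a tariff $H_{t,y}$ with
$H_{t,y}[t,u]\ge e(t,y)-\eta_{|t|}$ for all $u\in R_y$ extending $t$. Using this
same tariff in the definition of $d(t\conc k,y)$, we get
\begin{equation}\label{onestep}
e(t\conc k,y)\ge e(t,y)-H_{t,y}(t,k)-\eta_{|t|}\quad\mbox{for all }k.
\end{equation}
Define a tariff $H'\ge H$ as follows. For $t\notin T$ let $H'(t,k)=H(t,k)$. For
$t\in T$ let $H'(t,k)=\infty$ if $k<n_t$, and otherwise let $H'(t,k)$ be the
maximum of $H(t,k)$ and the finitely many values $H_{t,y}(t,k)$, $y<n_t$. Then
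\begin{equation}\label{allsteps}
e(t\conc k,y)\ge e(t,y)-H'(t,k)-\eta_{|t|}
\quad\mbox{for all $t\in T$ and all }k,y.
\end{equation}
Indeed, this is trivial if $k<n_t$. If $k\ge n_t$, it follows from
\eqref{onestep} when $y<n_t$ and from \eqref{far} when $y\ge n_t$.

\smallskip

Take $k$ with $H'(t_0,k)=0$, so that $k\ge n_{t_0}$, and let $t_1=t_0\conc k$. Some
extension of $(t_1,H',\delta)$, say with stem $u$, forces $y\in\dot X$ for some
$y\ge n_{t_0}$. Then $e(u,y)=0$, while $e(t_1,y)=2\delta$ by \eqref{far}. Moreover
$H'[t_0,u]=H'[t_1,u]<\delta$, so all nodes between $t_1$ and $u$ lie in $T$. Summing
\eqref{allsteps} along them gives
$$0=e(u,y)\ge2\delta-H'[t_1,u]-\sum_i\eta_i>0,$$
a contradiction.
\proofendof{\ref{hit}}

\noindent{\em Proof of Theorem~\ref{up}.} First add Cohen reals
$Z_\alpha\subseteq\omega$, $\alpha<\kappa$. Then
\begin{equation}\label{tail}
\mbox{each $X\in[\omega]^\omega$ is split by $Z_\alpha$ for all sufficiently large
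$\alpha<\kappa$.}
\end{equation}
Continue with finite supports for $\lambda$ steps. Since
$\lambda^{<\lambda}=\lambda$, the usual bookkeeping lets us treat each centred
subset of $\D$ of size $<\lambda$ by Lemma~\ref{lower}, and each filter base on
$\omega$ of size $<\kappa$ by the $\sigma$-centred forcing of size $<\kappa$ that
adds a pseudo-intersection. The final model satisfies $\gp\ge\kappa$ and, by
\eqref{closed}, $\lambda\le\hd\le\gc\le\lambda$. It remains to check inductively
that \eqref{tail} is preserved, for then $\gs\le\kappa$.

At a step $\Q(\bar F)$ we apply Lemma~\ref{hit} to $Z_\alpha$ and to its complement,
using that $\kappa$ is regular and uncountable. At a step of size $<\kappa$, let
$\dot X$ name an infinite set, and let $X_p=\{n\mid p\not\Vdash n\notin\dot X\}$ for
each condition $p$. All sufficiently late $Z_\alpha$ split every $X_p$, and so they
are forced to split $\dot X$.

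Limits of uncountable cofinality add no reals. Let $\gamma=\sup_n\gamma_n$ be a
limit of countable cofinality, and let $\dot X$ be a name at stage $\gamma$ for an
infinite set. In the model of stage $\gamma_n$ let $X_n$ be the set of integers
that some condition of the quotient forces into $\dot X$. By the induction
hypothesis and the c.c.c., there is $\alpha_0<\kappa$ such that each $Z_\alpha$ with
$\alpha\ge\alpha_0$ is forced to split all $X_n$. A condition forcing
$Z_\alpha\cap\dot X\subseteq m$ belongs to some stage $\gamma_n$, and there it forces
$Z_\alpha\cap X_n\subseteq m$. Hence $\alpha<\alpha_0$. The same holds for the
complement of $Z_\alpha$.
\proofendof{\ref{up}}

\begin{remark}\label{summable}
Let $\mathcal I=\{A\mid\sum_{i\in A}w_i<\infty\}$ be the summable ideal. The proof of
Lemma~\ref{lower} also works for centred families in
$\mathcal P(\omega)/\mathcal I$: as pieces of level $n$ use the finite sets $s$ with
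$w_n\le\sum_{i\in s}w_i\le2w_n$, and replace $\le$ and sums of pieces by inclusion
and unions. Adding these families to the bookkeeping makes that quotient
${<}\lambda$-closed while $\gs=\kappa$. In particular its splitting number can
exceed $\gs$, which bears on a question in \cite[Section~2]{RS}.

There is no conflict with the theorem of Bartoszy\'nski and Scheepers, quoted in
\cite{FMSV}, that the tower number of $(\divs,\le^*)$ is $\mathfrak t$. Our lower
bounds are lower bounds only modulo $\ell^1$.
\end{remark}

\section{Distinguishing $\gh$-numbers; $\pfin$ above $\divs$}\label{S4}

\begin{theorem}\label{down}
Assume {\rm GCH} and let $\lambda<\kappa$ be uncountable regular cardinals. Some
forcing that preserves all regular cardinals $\le\kappa$ forces $\gp=\hd=\lambda$
and $\gh=\gc=\kappa$.
\end{theorem}

The witnesses for $\hd\le\lambda$ will be the sets \eqref{Dchi} for $\lambda$ Cohen
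reals. We preserve them by the matrix method of Blass and Shelah \cite{BS}; see
also \cite{BF}. However, a matrix iteration with $\lambda$ rows forces
$\gh\le\lambda$. So we allow a bounded set of rows to be changed whenever the
iteration is prolonged, and we choose the iteration generically. Systems of
posets that cohere only on a tail of the rows also occur in the work of Dow and
Shelah \cite[Section~3]{DS}.

\smallskip

We begin with the property to be preserved. Let
$$K=\Bigl\{x\in\mathbb R^\omega\Bigm|
0\le x(n)\le w_n\mbox{ for all $n$, and }\sum_nx(n)\le1\Bigr\}.$$
This set is compact in the product topology. Let $E$ be the countable set of its
finitely supported rational elements. For $\chi\in\{-1,1\}^\omega$ and $x\in K$ put
$\chi\cdot x=\sum_n\chi(n)x(n)$. For a tuple $x\in K^d$ we compute
$\chi\cdot x\in\mathbb R^d$ componentwise, and $|\chi\cdot x|$ is its maximum norm.
In what follows, $M\subseteq N$ are transitive models of ZFC.

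\begin{definition}
\begin{enumerate}
\item[(a)] A set $S\subseteq K^d$ is {\em remote} if for each $n$ it contains a tuple
all of whose components vanish below $n$.
\item[(b)] $\chi$ is {\em balanced over $M$} if $\inf_{x\in S}|\chi\cdot x|=0$ for
every finite $d\ge1$ and every remote $S\subseteq K^d$ in $M$.
\item[(c)] Let $\chi\in N$. An ultrafilter $U$ of $N$ {\em respects $\chi$ over $M$}
if $\lim_U(\chi\cdot x_k)=\chi\cdot\lim_Ux_k$ for every sequence
$\langle x_k\mid k\in\omega\rangle\in M$ of elements of $K$.
\end{enumerate}
\end{definition}

In (b) it is enough to consider $S\subseteq E^d$, because each element of $K$ is
approximated from below in $\ell^1$ by elements of $E$. Property (c) extends to
tuples, and it passes to larger ultrafilters in larger models.

\begin{lemma}\label{cohen}
\begin{enumerate}
\item[(a)] A Cohen real $\chi$ over $M$ is balanced over $M$.
\item[(b)] If $\chi$ is balanced over $M$ and $\bar a\in\D\cap M$ satisfies
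$a_n\le w_n$ for all $n$, then $\bar a\notin D_\chi$.
\end{enumerate}
\end{lemma}

\pf (a) We use a variance estimate, as in \cite[Lemma~4.2]{FMSV}. Let a remote
$S\subseteq E^d$, a number $\eps>0$ and a Cohen condition be given. Take $n$ beyond
the domain of the condition with $dw_n<\eps^2$, and take $x\in S$ vanishing below
$n$. For independent fair signs $\chi(i)$, each component of $\chi\cdot x$ has
second moment at most $w_n$. So some choice of signs on the finite support of $x$
gives $|\chi\cdot x|<\eps$. Extend the condition by these signs.

(b) Suppose that one of the two signs carries $\bar a$-mass less than $1/4$ on
$[m,\infty)$. In $M$, the set of all $x\in K$ that are $\le\bar a$, have sum $1$ and
vanish below $m$ is remote. But $|\chi\cdot x|>1/2$ on this set.
\proofendof{\ref{cohen}}

For an ultrafilter $U$, the Laver forcing $\LL(U)$ consists of the trees $T$ of
strictly increasing finite sequences which have a stem and satisfy
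$\{k\mid u\conc k\in T\}\in U$ for each $u\in T$ extending the stem. It is ordered by
inclusion. Two trees are compatible iff the longer stem belongs to both. The
forcing is $\sigma$-centred, and the range of its generic real is almost
contained in every member of $U$. Part (b) of the next lemma is well known; we
include it because its proof is needed for (c).

\begin{lemma}\label{laver}
Let $U$ be an ultrafilter of $M$, and let $\chi\in N$ be balanced over $M$.
\begin{enumerate}
\item[(a)] In $N$, some ultrafilter extending $U$ respects $\chi$ over $M$.
\item[(b)] If $U'\supseteq U$ is any ultrafilter of $N$, then each open dense subset
of $\LL(U)$ in $M$ is predense in $\LL(U')$. So an $\LL(U')$-generic real $r$ over
$N$ is $\LL(U)$-generic over $M$.
\item[(c)] If moreover $U'$ respects $\chi$ over $M$, then $\chi$ is balanced over
$M[r]$.
\end{enumerate}
\end{lemma}

\pf (a) Let $A\in U$, let $\eps>0$, and let $\langle x_k\rangle\in M$ be a sequence in
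$K^d$ with $U$-limit $x$. We find $k\in A$ with $|\chi\cdot x_k-\chi\cdot x|<\eps$.
Since $d$ is arbitrary, this is the finite intersection property that we need.

Work in $M$. For all large $n$, each component of $x$ has sum less than $\eps/3$ on
$[n,\infty)$. For such $n$ choose $k_n\in A$ so that, on $[0,n)$, corresponding
components of $x_{k_n}$ and $x$ have $\ell^1$-distance less than $\eps/3$. Let $y_n$
be $x_{k_n}$ with the entries below $n$ replaced by $0$. The $y_n$ form a remote set
in $M$. Hence $|\chi\cdot y_n|<\eps/3$ for some $n$, and $k_n$ is as required.

\smallskip

(b) Let $O\in M$ be open and dense. In $M$, give $u$ rank $0$ if it is the stem of a
member of $O$. Otherwise its rank is the least $\rho$ such that $u\conc k$ has rank
less than $\rho$ for $U$-almost all $k$. If $u$ has no rank, then $U$-almost all
$u\conc k$ have none. This gives a condition with stem $u$ and no ranked node
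extending $u$, which can have no extension in $O$. So all nodes have ranks.

Given $T\in\LL(U')$, we can walk from its stem through nodes of $T$ of decreasing
rank until we reach a node of rank $0$. Thus $T$ is compatible with a member of
$O$.

\smallskip

(c) Let $\dot S\in M$ be an $\LL(U)$-name for a remote subset of $E^d$. Let $O_n$ be
the open dense set of conditions that force some particular tuple vanishing
below $n$ into $\dot S$. In $M$ we define $x_n(u)\in K^d$ by recursion on the rank
of $u$ for $O_n$. For rank $0$, choose a condition with stem $u$ and a tuple
$x_n(u)$ vanishing below $n$ that it forces into $\dot S$. For positive rank let
$$x_n(u)=\lim\nolimits_Ux_n(u\conc k),$$
which depends only on the successors of smaller rank. Each $x_n(u)$ vanishes
below $n$.

Let $T\in\LL(U')$ have stem $t$, and let $\eps>0$. The set
$\{x_n(t)\mid n\in\omega\}\in M$ is remote, so we can fix $n$ with
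$|\chi\cdot x_n(t)|<\eps$. Suppose that $u\in T$ extends $t$, has positive rank, and
satisfies $|\chi\cdot x_n(u)|<\eps$. As $U'$ respects $\chi$, for $U'$-almost all $k$
the node $u\conc k$ lies in $T$, has smaller rank, and satisfies
$|\chi\cdot x_n(u\conc k)|<\eps$. So we reach $u\in T$ of rank $0$ with
$|\chi\cdot x_n(u)|<\eps$. Then $T$ is compatible with a condition forcing
$x_n(u)\in\dot S$.
\proofendof{\ref{laver}}

Now we define the approximations to our iteration. Fix a regular
$\theta>\lambda$ such that $\mu^{\aleph_0}<\theta$ for all $\mu<\theta$. Let $C$ be
the Cohen algebra adding $\langle\chi_\alpha\mid\alpha<\lambda\rangle$, and let
$C_\alpha$ be the complete subalgebra generated by the $\chi_\beta$ with
$\beta<\alpha$.

If $A$ is a complete subalgebra of $B$ and $b\in B$, let $\pi_A(b)$ be the least
element of $A$ above $b$. Among the elements of $A$ it is characterized by
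\begin{equation}\label{proj}
a\wedge b=0\iff a\wedge\pi_A(b)=0\qquad(a\in A),
\end{equation}
and it suffices to check this for $a$ in a dense subset of $A$. We write $V^A$ for
the extension of $V$ by the part of the generic filter that lies in $A$. Names
for reals are identified with countable sequences of Boolean values.

\begin{definition}
\begin{enumerate}
\item[(a)] A {\em ladder} is an increasing sequence
$\bB=\langle B_\alpha\mid\alpha<\lambda\rangle$ of complete subalgebras of a c.c.c.\
complete Boolean algebra $B=\bigcup_\alpha B_\alpha$ of size $<\theta$, such that for
every $\alpha$, $C_\alpha$ is a complete subalgebra of $B_\alpha$ and $\chi_\alpha$ is
forced to be balanced over $V^{B_\alpha}$.
\item[(b)] For $\beta<\lambda$, we write $\bB'\le_\beta\bB$ if $B$ is a complete
subalgebra of $B'$ and $\pi_{B'_\alpha}(b)=\pi_{B_\alpha}(b)$ for all $b\in B$ and
$\alpha\ge\beta$. We write $\bB'\le\bB$ if this holds for some $\beta$.
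\item[(c)] A {\em $\beta$-system} on $\bB$ is a sequence
$\langle\dot U_\alpha\mid\beta\le\alpha<\lambda\rangle$, where $\dot U_\alpha$ is a
$B_\alpha$-name for an ultrafilter, such that it is forced that the sequence
increases and that $\dot U_{\alpha+1}$ respects $\chi_\alpha$ over $V^{B_\alpha}$.
\end{enumerate}
\end{definition}

By Lemma~\ref{cohen}(a), $\langle C_\alpha\mid\alpha<\lambda\rangle$ is a ladder. The
relations $\le_\beta$ and $\le$ are transitive, and $\bB'\le_\beta\bB$ implies that
$B_\alpha\subseteq B'_\alpha$ for $\alpha\ge\beta$.

Every $B$-name for a real is a $B_\alpha$-name for some $\alpha$. So the union
$\dot U$ of a system names an ultrafilter of $V^B$, whose trace on $V^{B_\alpha}$ is
$\dot U_\alpha$. Every $B_\beta$-name for an ultrafilter is the first term of a
$\beta$-system: use Lemma~\ref{laver}(a) at successors, and extend the union
arbitrarily at limits.

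If $\bB'\le_\beta\bB$, we may {\em reset $\bB'$ to $\bB$ below $\beta$}, by putting
$B''_\alpha=B_\alpha$ for $\alpha<\beta$ and $B''_\alpha=B'_\alpha$ for
$\alpha\ge\beta$. Directly from the definitions, $\bB''$ is a ladder and
\begin{equation}\label{reset}
\bB''\le_0\bB\quad\mbox{and}\quad\bB''\le_\beta\bB'.
\end{equation}

\begin{lemma}\label{succ}
If $\dot U$ is the union of a $\beta$-system on $\bB$, then there is a ladder
$\bB'\le_0\bB$ with $B'=\RO(B*\LL(\dot U))$.
\end{lemma}

\pf Put $B'_\alpha=\RO(B_\alpha*\LL(\dot U_\alpha))$ for $\alpha\ge\beta$, and
$B'_\alpha=B_\alpha$ for $\alpha<\beta$. By Lemma~\ref{laver}(b) these form an
increasing sequence of complete subalgebras of $B'$. The algebra $B'$ is c.c.c.\
and has size at most $|B|^{\aleph_0}<\theta$. As a tree is a real, each condition
of $B*\LL(\dot U)$ lies in some $B'_\alpha$. Each element of $B'$ is a countable join
of conditions, so $B'=\bigcup_\alpha B'_\alpha$. For $\alpha\ge\beta$,
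Lemma~\ref{laver}(c) with $M=V^{B_\alpha}$ and $N=V^B$ shows that $\chi_\alpha$ is
balanced over $V^{B'_\alpha}$.

Finally, a condition $(a,\dot T)\in B_\alpha*\LL(\dot U_\alpha)$ is disjoint from
$b\in B$ iff $a\wedge b=0$, and this holds iff $(a,\dot T)$ is disjoint from
$\pi_{B_\alpha}(b)$. By \eqref{proj} the projections agree.
\proofendof{\ref{succ}}

\begin{lemma}\label{limit}
Let $\delta<\theta$ be a limit ordinal. Let $\langle\bB^i\mid i<\delta\rangle$ be
$\le_0$-decreasing, with $\bigcup_{i<j}B^i$ dense in $B^j$ for each limit $j<\delta$.
Then the sequence has a $\le_0$-lower bound $\bB^\delta$ such that
$\bigcup_{i<\delta}B^i$ is dense in $B^\delta$, and $\bigcup_{i<\delta}B^i_\alpha$ is
dense in $B^\delta_\alpha$ for each $\alpha$.
\end{lemma}

\pf Let $A=\bigcup_iB^i$ and $A_\alpha=\bigcup_iB^i_\alpha$, and let $B^\delta$ be the
completion of $A$. It is c.c.c.\ by the theorem of Solovay and Tennenbaum on
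finite support iterations \cite{ST}, and so it has size $<\theta$.

The maps $\pi_{B^i_\alpha}\colon B^i\to B^i_\alpha$ extend one another. Their union
$\pi_\alpha\colon A\to A_\alpha$ satisfies \eqref{proj} for $a\in A_\alpha$ and
$b\in A$. Hence maximal antichains of $A_\alpha$ are maximal in $A$. So the
completion $B^\delta_\alpha$ of $A_\alpha$ is a complete subalgebra of $B^\delta$, and
the projection onto it extends $\pi_\alpha$. By the c.c.c.,
$B^\delta=\bigcup_\alpha B^\delta_\alpha$.

It remains to see that $\chi_\alpha$ stays balanced. Let $\dot S$ be a
$B^\delta_\alpha$-name for a remote subset of $E^d$, let $\eps>0$, and let
$0\ne b\in B^i$ for some $i<\delta$. Put $c_x=\bv{x\in\dot S}\in B^\delta_\alpha$, and
let $\dot S'$ be the $B^i_\alpha$-name with
$\bv{x\in\dot S'}=\pi_{B^i_\alpha}(c_x)$ for $x\in E^d$. It is forced that
$\dot S\subseteq\dot S'$, so $\dot S'$ is remote. As $\bB^i$ is a ladder, there are
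$x\in E^d$ and a nonzero $b'\le b\wedge\pi_{B^i_\alpha}(c_x)$ in $B^i$ that forces
$|\chi_\alpha\cdot x|<\eps$.

The element $\pi_\alpha(b')$ of $B^i_\alpha$ meets $\pi_{B^i_\alpha}(c_x)$, so it meets
$c_x$. Since $\pi_\alpha(b')$ is also the projection of $b'$ to $B^\delta_\alpha$, we
get $b'\wedge c_x\ne0$. This extension of $b$ forces both $x\in\dot S$ and
$|\chi_\alpha\cdot x|<\eps$.
\proofendof{\ref{limit}}

Take the underlying set of $C$ to be a subset of $\theta$. Let $R$ be the set of
ladders whose underlying set is a subset of $\theta$, preordered by $\le$. We
tacitly replace the ladders that we construct by copies in $R$. By GCH,
$|R|\le\theta$.

Fewer than $\theta$ open dense subsets of $R$ have dense intersection. Indeed, we
can meet them one at a time along a $\le_0$-decreasing sequence, using
\eqref{reset} at successors and Lemma~\ref{limit} at limits. Thus $R$ adds no
sequences of ordinals of length $<\theta$, and it preserves all cofinalities.

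Let $\Gamma\subseteq R$ be generic. Any fewer than $\theta$ members of $\Gamma$ have a
lower bound in $\Gamma$, because the conditions that either extend or are
incompatible with each of them form a dense set in $V$. Put
$$B^*=\bigcup\{B\mid\bB\in\Gamma\}.$$
Every subset of $B^*$ of size $<\theta$ is contained in one of these algebras $B$.
Since $\theta>\aleph_1$, it follows that $B^*$ is c.c.c.\ and complete, and that each
such $B$ is a complete subalgebra of it. Let $G\subseteq B^*$ be generic over
$V[\Gamma]$. Then $V[\Gamma][G]$ has the same cofinalities as $V$, and it satisfies
$\gc\le\theta$.

\begin{lemma}\label{small}
In $V[\Gamma][G]$ we have $\gp=\hd=\lambda$.
\end{lemma}

\pf Every real lies in $V^{B_\alpha}$ for some $\bB\in\Gamma$ and $\alpha<\lambda$. By
Lemma~\ref{cohen}(b), the set $\bigcap_{\alpha<\lambda}D_{\chi_\alpha}$ has no element
below $\langle w_n\mid n\in\omega\rangle$. So $\hd\le\lambda$.

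Consider fewer than $\lambda$ many $B^*$-names that are forced to form a filter
base. The sequence of these names lies in $V$, and they are $B$-names for some
$\bB\in\Gamma$. Given $\bB'\le\bB$, they are all $B'_\beta$-names for some $\beta$. Take
a $\beta$-system on $\bB'$ whose first term contains them. Lemma~\ref{succ} then
gives an extension of $\bB'$ that adds a pseudo-intersection. By density
$\gp\ge\lambda$, and Theorem~\ref{bounds} finishes the proof.
\proofendof{\ref{small}}

\begin{lemma}\label{large}
In $V[\Gamma][G]$ we have $\gh=\gc=\theta$.
\end{lemma}

\pf Let $\mu<\theta$, let $\dot D_i$, $i<\mu$, be $R*\dot B^*$-names for open dense
subsets of $([\omega]^\omega,\subseteq^*)$, and let $\bB^0\in R$. As $\pfin$ is
homogeneous, it suffices to find $\bB\le\bB^0$ such that $(\bB,1)$ forces
$\bigcap_i\dot D_i\ne\emptyset$.

In $V$ we construct ladders $\bB^i$ and $0$-systems
$\langle\dot U^i_\alpha\mid\alpha<\lambda\rangle$ on them, with unions $\dot U^i$, for
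$i\le\mu$. We also construct $\beta_i<\lambda$ and names $\dot X_i$ for $i<\mu$. We
require:
\begin{enumerate}
\item The $\bB^i$ are $\le_0$-decreasing, with limits given by Lemma~\ref{limit},
and the $\dot U^i$ are forced to increase.
\item $\dot X_i$ is a $B^{i+1}_{\beta_i}$-name for a member of $\dot U^{i+1}$ that is a
pseudo-intersection of $\dot U^i$, and $(\bB^{i+1},1)$ forces $\dot X_i\in\dot D_i$.
\item $B^{i+1}_\alpha=B^i_\alpha$ for $\alpha<\beta_i$.
\end{enumerate}
We start with any $0$-system on $\bB^0$. The following observation will be used
twice.

\begin{quote}
$(*)$ Suppose that $\bB^j$ and all earlier systems are defined, and let
$\beta<\lambda$. Suppose that for each $\alpha<\beta$ there is $i(\alpha)<j$ with
$B^j_\alpha=B^{i(\alpha)}_\alpha$, and that $\dot X$ is a $B^j_\beta$-name for a
pseudo-intersection of $\bigcup_{i<j}\dot U^i$. Then there is a $0$-system on
$\bB^j$ whose union contains $\dot X$, and therefore extends every $\dot U^i$ with
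$i<j$.
\end{quote}

To prove $(*)$, let $\dot U^j_\alpha=\dot U^{i(\alpha)}_\alpha$ for $\alpha<\beta$, and
continue with a $\beta$-system whose first term contains $\dot X$. For
$\alpha<\beta$, the ultrafilter $U^j_\alpha$ consists exactly of the sets in
$V^{B^j_\alpha}$ that almost contain $X$. So the whole sequence increases. For
$\alpha<\beta$ we also have $U^j_{\alpha+1}\supseteq U^{i(\alpha)}_{\alpha+1}$, since the
members of the latter lie in $V^{B^j_{\alpha+1}}$ and almost contain $X$. As
$B^j_\alpha=B^{i(\alpha)}_\alpha$, it follows that $U^j_{\alpha+1}$ respects
$\chi_\alpha$ over $V^{B^j_\alpha}$. This proves $(*)$.

\smallskip

{\em Successor steps.} Apply Lemma~\ref{succ} to $\bB^i$ and $\dot U^i$. We get a
ladder $\mathbf L$ and an $L$-name $\dot Y$ for a pseudo-intersection of $\dot U^i$.
If $\mathbf L\in\Gamma$, the maximum principle in $V[\Gamma]$ gives a $B^*$-name for an
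infinite subset of $\dot Y$ that belongs to $\dot D_i$. This name lies in $V$, and it
is a $B'$-name for some $\bB'\in\Gamma$. So in $V$ there are $\bB'\le\mathbf L$ and a
$B'$-name $\dot X_i$ for an infinite subset of $\dot Y$ such that $(\bB',1)$ forces
$\dot X_i\in\dot D_i$.

Choose $\beta_i$ so that $\bB'\le_{\beta_i}\bB^i$ and $\dot X_i$ is a
$B'_{\beta_i}$-name. Obtain $\bB^{i+1}$ by resetting $\bB'$ to $\bB^i$ below $\beta_i$,
and apply $(*)$ with $\beta_i$ and $\dot X_i$. By \eqref{reset} all requirements
hold.

\smallskip

{\em Limits $j$ of uncountable cofinality.} By the c.c.c.\ we have
$B^j_\alpha=\bigcup_{i<j}B^i_\alpha$, and each real of $V^{B^j_\alpha}$ lies in some
$V^{B^i_\alpha}$ with $i<j$. This applies in particular to sequences in $K$. So the
names $\dot U^j_\alpha=\bigcup_{i<j}\dot U^i_\alpha$ form a $0$-system.

\smallskip

{\em Limits $j$ of countable cofinality.} Let $\beta$ be least such that
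$\beta_i\le\beta$ for cofinally many $i<j$. Then $\beta<\lambda$, because
$\cf(\lambda)>\omega$. If $\alpha<\beta$, there is $i(\alpha)<j$ such that
$\beta_i>\alpha$ whenever $i(\alpha)\le i<j$. By (3), Lemma~\ref{limit} and induction,
$B^j_\alpha=B^{i(\alpha)}_\alpha$.

Choose an increasing sequence $\langle i_n\rangle$, cofinal in $j$, with
$\beta_{i_n}\le\beta$. The $\dot X_{i_n}$ are $B^j_\beta$-names, and by (1) and (2) they
are forced to be $\subseteq^*$-decreasing. Let $\dot X$ be a $B^j_\beta$-name for a
pseudo-intersection of them. It is a pseudo-intersection of
$\bigcup_{i<j}\dot U^i$, so $(*)$ applies.

\smallskip

This completes the construction. Applying Lemma~\ref{succ} to $\bB^\mu$ and
$\dot U^\mu$ gives a ladder $\bB$ that adds an infinite set almost contained in every
$X_i$. Then $(\bB,1)$ forces this set into every $\dot D_i$.
\proofendof{\ref{large}}

\noindent{\em Proof of Theorem~\ref{down}.} If $\kappa$ is not the successor of a
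cardinal of countable cofinality, we can take $\theta=\kappa$, and we are done.

Otherwise take $\theta=\kappa^+$, let $W=V[\Gamma][G]$, and force over $W$ with
$\Col(\kappa,\theta)$. This adds no sequences of length $<\kappa$. So $\gp\ge\lambda$
still holds, the sets $D_{\chi_\alpha}$ still witness $\hd\le\lambda$, and now
$\gc=\kappa$. Over $W$, the forcing $\pfin$ adds no sequences of length $<\kappa$, and
so it leaves $\Col(\kappa,\theta)$ ${<}\kappa$-closed. Hence the product of the two
forcings adds no such sequences. Reading the product in the other order, we get
$\gh\ge\kappa$ after the collapse.
\proofendof{\ref{down}}

\section{Equal $\gh$-numbers}\label{S5}

\begin{theorem}\label{equal}
Assume {\rm GCH} and let $\kappa\ge\aleph_2$ be regular. Some forcing that preserves
all regular cardinals $\le\kappa$ forces $\gh=\hd=\gc=\kappa$ and
$\RO(\D)\not\cong\RO(\pfin)$.
\end{theorem}

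We start from $\gh<\hd$ and collapse the difference, in such a way that the two
forcings can still be told apart. A sequence of ordinals is {\em fresh} over a
model if it is not in the model but all its proper initial segments are. We need
the following case of Hamkins' Key Lemma \cite{Ha}.

\begin{fact}\label{gap}
If $P$ is atomless, $|P|\le\aleph_1$, and $\dot Q$ is forced to be
${<}\aleph_2$-closed, then $P*\dot Q$ adds no fresh sequence whose length has
cofinality at least $\aleph_2$.
\end{fact}

Our small forcing will be a Suslin tree. Its effect on $\pfin$ was studied by
Farah \cite{Fa}.

\medskip

\noindent{\em Proof of Theorem~\ref{equal}.} Let $\theta=\kappa^+$, and let $W$ be the
model of Theorem~\ref{up} with $\gh=\kappa$ and $\hd=\gc=\theta$. The first Cohen real
adds a Suslin tree $S$ \cite{Sh}, which we take to be normal. The rest of the
iteration has the Knaster property, so $S$ is Suslin in $W$.

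Let $b$ be $S$-generic over $W$, and let $g$ be generic over $W[b]$ for
$Q=\Col(\kappa,\theta)^{W[b]}$. Our model is $W'=W[b][g]$. It has the same reals as
$W$, and hence the same two partial orders. Regular cardinals $\le\kappa$ are
preserved, and $\gc=\kappa$ in $W'$.

\smallskip

Let $P$ be either $\pfin$ or $\D$, and let $G$ be $P$-generic over $W'$. By the
product lemma,
$$W'[G]=W[G][b][g].$$
The model $W[G]$ has no new sequences of ordinals of length $<\kappa$ over $W$. In
particular $\kappa$ is regular and $S$ is Suslin in $W[G]$. So each sequence of
ordinals of length $<\kappa$ in $W[G][b]$ has an $S$-name of size $<\kappa$, and this
name lies in $W$. Thus all such sequences lie in $W[b]$, and consequently $Q$ is
${<}\kappa$-closed in $W[G][b]$. It follows that all sequences of ordinals of length
$<\kappa$ in $W'[G]$ lie in $W[b]$. By Fact~\ref{hfact}, $\gh=\hd=\kappa$ in $W'$.

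\smallskip

Suppose that $P=\pfin$. Since $P$ is homogeneous and $\gh=\kappa$ in $W$, the model
$W[G]$ contains a $\kappa$-sequence that is fresh over $W$. Hence so does $W'[G]$.

Suppose that $P=\D$, and let $f\in W'[G]$ be a $\kappa$-sequence of ordinals whose
proper initial segments lie in $W$. Fact~\ref{gap}, applied to $S*\dot Q$ over
$W[G]$, gives $f\in W[G]$. Since $\hd>\kappa$ in $W$, we get $f\in W$. So in this case
$W'[G]$ contains no $\kappa$-sequence that is fresh over $W$.

Thus no $\pfin$-generic extension of $W'$ is a $\D$-generic extension of $W'$, and
the two completions are not isomorphic in $W'$.
\proofendof{\ref{equal}}

Isomorphic algebras have equal $\gh$-numbers. So Theorems~\ref{up}, \ref{down} and
\ref{equal} together give part (a) of the Main Theorem. Part (b) is
Theorem~\ref{bounds} together with Lemma~\ref{homog}.
\proofendof{Main Theorem}

\end{document}
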